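# Star operations and Artinian extensions: optimal reduction, finiteness, and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spirito proved that if a domain $D$ has a principal ideal overring $T$ with nonzero conductor $I$, then the fractional star operations on $D$ correspond to the multiplicative operations on $D/I\subseteq T/I$. We show that this holds exactly when $T$ is Dedekind. We then extend the reduction, as an inverse limit, to all one-dimensional Noetherian domains, and determine in the local case when one Artinian extension suffices. This completes the classification of Noetherian domains with finitely many star operations. Finally, we find the asymptotic value of the logarithm of the number of star operations when the conductor is the maximal ideal, proving two conjectures of Spirito in a stronger form.

## 1. Introduction

Let $D$ be a domain, not a field, with quotient field $K$. A *fractional star operation* is a closure operation $\star$ on the nonzero fractional ideals such that $(xJ)^\star=xJ^\star$ for $x\in K^\times$. It is a *star operation* if $D^\star=D$. These form ordered sets $\mathrm{FStar}(D)\supseteq\mathrm{Star}(D)$. Put $J^v=(D:(D:J))$, and call $J$ *divisorial* if $J=J^v$. Every star operation fixes every divisorial ideal.

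For a ring extension $A\subseteq B$, let $\mathcal F_0(A,B)$ be the set of $A$-submodules $J\subseteq B$ with $JB=B$. Let $\mathrm{Mult}_0(A,B)$ be the set of closure operations $c$ on $\mathcal F_0(A,B)$ such that

$$bL\subseteq J\ \Longrightarrow\ bL^c\subseteq J^c\qquad(b\in B,\ J,L\in\mathcal F_0(A,B)).\tag{M}$$

Since $\mathcal F_0(A,B)$ is upward closed, this is equivalent to the condition $(J:b)^c\subseteq(J^c:b)$ of [S1]. Put $\mathrm{Star}(A,B)=\{c\in\mathrm{Mult}_0(A,B):A^c=A\}$.

### Previous results

**Reduction.** If $T$ is a principal ideal overring of $D$ and $I=(D:T)\ne0$, then $\mathrm{FStar}(D)\cong\mathrm{Mult}_0(D/I,T/I)$ and $\mathrm{Star}(D)\cong\mathrm{Star}(D/I,T/I)$ [S1, Theorem 6.4, Corollary 6.5]. This applies to one-dimensional local Noetherian domains that are analytically unramified, that is, whose normalization $\overline D$ is finite.

**Finiteness.** For Noetherian $D$, Houston, Mimouni and Park proved that $\mathrm{Star}(D)$ is infinite if $\dim D>1$, and that in dimension one

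$$|\mathrm{Star}(D)|=\prod_{M\in \mathrm{Max}\,D}|\mathrm{Star}(D_M)|\tag{1}$$

[HMP2, Theorems 2.1, 2.3]. Houston and Park [HP] characterized finiteness for local domains with infinite residue field. For a finite residue field, being analytically unramified is sufficient [HMP2], and so is being Gorenstein [Ba]. To my knowledge no characterization was known in this case; compare the summary in [Mi, §1].

**Counting.** Let $k=\mathbb F_q$, and let $B$ be an $n$-dimensional $k$-algebra that is a principal ideal ring. Put $\theta=\log_q\log_2|\mathrm{Star}(k,B)|$. Let $q\to\infty$ with the residue degrees and lengths of the local factors of $B$ fixed. Spirito conjectured that $\theta$ converges, and that the limit depends only on $n$ [S2, Conjectures 1, 2]. He proved this for $n\le4$, and showed in general that

$$\lceil n/2\rceil-2\le\liminf\theta\le\limsup\theta\le\lfloor (n-1)^2/4\rfloor .$$

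When $B$ is a field and $n$ is fixed, he determined $\log_2|\mathrm{Star}(k,B)|$ asymptotically for even $n$, and up to a factor $2$ for odd $n$ [S3, Theorem 3.7].

### New results

**Theorem A.** *Let $T$ be any overring of $D$ with $I=(D:T)\neq0$.*

1. *Restriction to $\mathcal F_0(D,T)$, followed by reduction modulo $I$, is a surjection*
$$\rho_T:\{\star\in\mathrm{FStar}(D):T^\star=T\}\longrightarrow \mathrm{Mult}_0(D/I,T/I).$$
2. *The map $\rho_T$ is defined on all of $\mathrm{FStar}(D)$ and is injective if and only if $T$ is a Dedekind domain. It then gives order isomorphisms $\mathrm{FStar}(D)\cong\mathrm{Mult}_0(D/I,T/I)$ and $\mathrm{Star}(D)\cong\mathrm{Star}(D/I,T/I)$.*

The next theorem makes no assumption on the normalization.

**Theorem B.** *Let $D$ be a one-dimensional Noetherian domain. Let $\mathcal S$ be the set of overrings that are divisorial fractional ideals. For $S\in\mathcal S$, consider the Artinian rings $A_S=D/(D:S)\subseteq B_S=S/(D:S)$.*

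1. *The surjections $\rho_S:\mathrm{Star}(D)\to\mathrm{Star}(A_S,B_S)$ induce an order isomorphism*
$$\mathrm{Star}(D)\cong\varprojlim_{S\in\mathcal S}\mathrm{Star}(A_S,B_S).$$
2. *Suppose $D$ is local. If $D$ is Gorenstein or analytically unramified, then some $\rho_S$ is bijective. Otherwise every $\rho_S$ has an infinite fibre.*

**Corollary 1.** *A one-dimensional local Noetherian domain with finite residue field has finitely many star operations if and only if it is Gorenstein or analytically unramified.*

Together with [HMP2] and [HP], this determines all Noetherian domains with finitely many star operations.

**Corollary 2.** *If $D$ is local Noetherian and $1<|\mathrm{Star}(D)|<\infty$, then every overring $D'$ of $D$ has finitely many star operations.*

The stronger conclusion $|\mathrm{Star}(D')|\le|\mathrm{Star}(D)|$ was conjectured in [HMP3] and refuted in [S4].

**Theorem C.** *Let $k=\mathbb F_q$, and let $B$ be a principal ideal $k$-algebra of dimension $n\ge5$. As $q^n\to\infty$, uniformly in $q$, $n$ and $B$,*

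$$\log_2|\mathrm{Star}(k,B)|\ \sim\ \log_2|\mathrm{Mult}_0(k,B)|\ \sim\ \frac{q-1}{|B^\times|}\binom{n}{\lfloor n/2\rfloor}_q .$$

*In particular, for fixed $n$ both logarithms are asymptotic to $q^{\lfloor (n-2)^2/4\rfloor}$. Hence both conjectures of [S2] hold, and the limit for $n\geq5$ is $\lfloor (n-2)^2/4\rfloor$.*

By Theorem A, this estimates $|\mathrm{Star}(D)|$ and $|\mathrm{FStar}(D)|$ whenever $T$ is Dedekind and $D/I\subseteq T/I$ is $k\subseteq B$.

The hypothesis $n\ge5$ cannot be relaxed to $n\geq 4$. By a result of White, quoted in [S4], the ring $k+X^4k[[X]]$ has $2^{2q+1}+2^{q+1}+2$ star operations. The logarithm is therefore asymptotic to $2q$, not $q$.

## 2. Proof of Theorem A

As in [S1, Lemma 6.2], every $J\in\mathcal F_0(D,T)$ contains $I$, because $I=IJT=IJ\subseteq J$. So reduction modulo $I$ identifies $\mathcal F_0(D,T)$ with $\mathcal F_0(D/I,T/I)$, and it preserves (M). We identify the two sets of operations.

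**Part 1.** If $T^\star=T$, then $\star$ maps $\mathcal F_0(D,T)$ to itself and satisfies (M). Conversely, let $c\in\mathrm{Mult}_0(D,T)$, and define

$$J^\star=\bigcap\{xL: x\in K^\times,\ L=L^c,\ J\subseteq xL\}.\tag{2}$$

The family is nonempty because $T^c=T$. Thus $\star$ is a fractional star operation fixing $T$.

Let $J\in\mathcal F_0(D,T)$. Clearly $J^\star\subseteq J^c$. If $J\subseteq xL$ as in (2), then $x^{-1}T=x^{-1}JT\subseteq LT=T$. Hence $x^{-1}\in T$, and (M) gives $J^c\subseteq xL$. So $J^\star=J^c$, which proves surjectivity. ∎

The following formula replaces the use of principal generators in [S1].

**Lemma 3.** *Suppose that $T/I$ has finitely many maximal ideals, and let $J$ be a fractional ideal of $D$ with $JT$ invertible over $T$. There is $x\in K^\times$ such that $L=xJ$ satisfies $L+I\in\mathcal F_0(D,T)$ and*

$$L^\star=(L+I)^\star\cap LT$$

*for every $\star\in\mathrm{FStar}(D)$ fixing $T$.*

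*Proof.* Let $\mathfrak b=(T:JT)$. An invertible module over a semilocal ring is cyclic, so $\mathfrak b=xT+I\mathfrak b$ for some $x\ne0$. Multiplying by $JT$ gives $T=LT+I$. Hence $L+I\in\mathcal F_0(D,T)$.

The invertible ideal $LT$ is an intersection of principal fractional ideals of $T$, so it is $\star$-closed. This proves "$\subseteq$".

Write $1=a+i$ with $a\in LT$ and $i\in I$. Then $a\in D$. Also $I\cdot LT=IL\subseteq L$, so $a(L+I)\subseteq L$. Therefore $a(L+I)^\star\subseteq L^\star$. For $z\in(L+I)^\star\cap LT$ we get $z=az+iz\in L^\star$. ∎

**Part 2.** Let $T$ be Dedekind. For every $\star$ we have $T^\star T^\star\subseteq(TT)^\star=T^\star$. So $T^\star$ is a ring that is a fractional ideal of $T$, and hence equals $T$. Lemma 3 applies to every $J$. It shows that $\rho_T(\star_1)\le\rho_T(\star_2)$ implies $\star_1\le\star_2$. With Part 1, this makes $\rho_T$ an order isomorphism. It preserves the condition that $D$ is closed.

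Conversely, suppose that $\rho_T$ is everywhere defined and injective. Let $\mathfrak a$ be a nonzero ideal of $T$. The fractional star operation $J\mapsto J(\mathfrak a:\mathfrak a)$ fixes $T$, so $(\mathfrak a:\mathfrak a)=T$.

The operations $J\mapsto JT$ and $J\mapsto(T:(T:J))$ agree on $\mathcal F_0(D,T)$, and hence everywhere. So every nonzero ideal of $T$ is divisorial over $T$. For $\mathfrak t=\mathfrak a(T:\mathfrak a)$ we obtain

$$(T:\mathfrak t)=\big((T:(T:\mathfrak a)):\mathfrak a\big)=(\mathfrak a:\mathfrak a)=T.$$

Thus $\mathfrak t=(T:(T:\mathfrak t))=T$. Every nonzero ideal of $T$ is invertible, so $T$ is Dedekind. ∎

## 3. Proof of Theorem B

We use the Krull–Akizuki theorem and two classical facts about a one-dimensional local Noetherian domain $(D,\mathfrak m)$; see [Ba, Mat].

- $\overline D$ is finite over $D$ if and only if the completion of $D$ is reduced.
- $D$ is Gorenstein if and only if the nonzero module $(D:\mathfrak m)/D$ has length one, if and only if $|\mathrm{Star}(D)|=1$.

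### Part 1

If $S$ is a module-finite overring, then $S^v\in\mathcal S$. So $\mathcal S$ is directed, with union $\overline D$. Every star operation fixes every $S\in\mathcal S$, and $\rho_S$ is surjective by Theorem A(1). For $S\subseteq S'$ we have $\mathcal F_0(D,S)\subseteq\mathcal F_0(D,S')$, so $\rho_S$ factors through $\rho_{S'}$. This defines the inverse system.

Let $J$ be a nonzero fractional ideal. Since $\overline D$ is Dedekind, we can write $1=\sum a_ix_i$ with $a_i\in J$ and $x_iJ\subseteq\overline D$. Some $S\in\mathcal S$ contains all the $x_iJ$, and then $JS$ is invertible over $S$. By Lemma 3, $\rho_S(\star_1)\le\rho_S(\star_2)$ implies $J^{\star_1}\subseteq J^{\star_2}$. So the map to the inverse limit is an order embedding.

A compatible family defines a closure operation $c$ on $\bigcup_S\mathcal F_0(D,S)$ that fixes $D$. Define $\star$ by (2). Any two modules of this union lie in a common $\mathcal F_0(D,S)$, so the argument following (2) shows that $\star$ extends $c$. ∎

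### Part 2

If $D$ is Gorenstein, then $\mathrm{Star}(D)$ is a singleton. If $\overline D$ is finite, then $\overline D\in\mathcal S$ and $\rho_{\overline D}$ is bijective, by Theorem A. Assume from now on that neither holds.

Let $(R,\mathfrak m)$ be the completion of $D$. Choose a nonzero nonunit $y\in D$, and put $Q=R[1/y]$. Extension to $R$ identifies the nonzero fractional ideals of $D$ with the $R$-modules $J$ such that $y^mR\subseteq J\subseteq y^{-m}R$ for some $m$. It preserves sums, products, finite intersections and colons. We work with these modules, taking colons in $Q$.

Since $Q$ is not reduced, it has an ideal $\mathfrak n\ne0$ with $\mathfrak n^2=0$. For $i\ge0$ put

$$\mathfrak n_i=y^{-i}(\mathfrak n\cap R),\qquad R_i=R+\mathfrak n_i .$$

The $\mathfrak n_i$ increase strictly, by Nakayama's lemma, and their union is $\mathfrak n$. We have $R_i\cap\mathfrak n=\mathfrak n_i$, so the $R_i$ also increase strictly. Each $R_i$ is a local ring, since its quotient by the square-zero ideal $\mathfrak n_i$ is $R/\mathfrak n_0$.

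Consider the star operations

$$J^{\alpha_i}=J^v\cap(R_i:(R_i:J)),\qquad J^{\beta_i}=J^v\cap JR_i .$$

Both constructions are standard; see [S4] and [HMP1]. The theorem follows from the next two claims.

**Claim 1.** *At least one of the sequences $(\alpha_i)$, $(\beta_i)$ takes infinitely many values.*

*Case 1: infinitely many $R_i$ are nondivisorial.* Let $R_i$ be nondivisorial and let $j>i$. It suffices to show that $\alpha_i\ne\alpha_j$. Put $\mathfrak f=(R_i:R_j)$, a proper ideal of $R_i$. If $\alpha_i=\alpha_j$, then

$$R_i=R_i^{\alpha_j}=R_i^v\cap R_j,\qquad R_j=R_j^{\alpha_i}=R_j^v\cap(R_i:\mathfrak f).$$

Hence $R_i=R_i^v\cap(R_i:\mathfrak f)$. But $R_i^v/R_i$ is a nonzero module of finite length over the local ring $R_i$, so it has a nonzero element killed by $\mathfrak f$. This is a contradiction.

*Case 2: $R_i$ is divisorial for all $i\ge i_0$, where $i_0\geq1$.* Put $E=(R:\mathfrak m)$. Since $(R:R_{i_0})\subseteq\mathfrak m$, we have $E\subseteq R_{i_0}^v=R_{i_0}$. Thus $E=R+(E\cap\mathfrak n)$. As $R$ is not Gorenstein, there are $\tau,\tau'\in E\cap\mathfrak n$ whose images in $E/R$ are linearly independent over $R/\mathfrak m$.

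For $i\ge i_0$ set

$$J_i=(R:R_i)+\tau R .$$

This is an $R_i$-module because $\tau\mathfrak n=0$. So $J_i$ is $\beta_i$-closed. Also $\tau'\notin J_i$, because $J_i\subseteq R+\tau R$. On the other hand,

$$(R:J_i)=R_i\cap(R:\tau)=\mathfrak m+\mathfrak n_i ,$$

and $\tau'(\mathfrak m+\mathfrak n_i)=\tau'\mathfrak m\subseteq R$. Hence $\tau'\in J_i^v$.

Choose $m$ with $y^m\in J_i$. For all large $j$ we have $\tau'\in y^m\mathfrak n_j\subseteq J_iR_j$, so $J_i$ is not $\beta_j$-closed. Thus, for each $i\ge i_0$, we have $\beta_j\ne\beta_i$ for all large $j$. This proves Claim 1.

**Claim 2.** *For each $S\in\mathcal S$, the sequences $\rho_S(\alpha_i)$ and $\rho_S(\beta_i)$ are eventually constant.*

Write $S$ also for its extension to $R$. Choose $m$ with $y^m\in(R:S)$. Consider only those $i$, all but finitely many, for which $S\cap\mathfrak n\subseteq y^m\mathfrak n_i$. Let $J\in\mathcal F_0(R,S)$. Then $y^m\in J$ and $J^v\subseteq S$.

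By the modular law,

$$S\cap JR_i=J+(S\cap J\mathfrak n_i)=J+(S\cap\mathfrak n).$$

So $J^{\beta_i}$ does not depend on $i$.

For $\alpha_i$, put $S_0=S\cap(R+\mathfrak n)=R+(S\cap\mathfrak n)$. Then $S_0=S\cap R_i$. We show that

$$(R_i:J)=(S_0:J)+(\mathfrak n_i:J).\tag{3}$$

The inclusion "$\supseteq$" is clear. If $bJ\subseteq R_i$, then $b\in bJS\subseteq R_iS\subseteq S+\mathfrak n$. Write $b=s+e$ with $s\in S$ and $e\in\mathfrak n$. Then $sJ\subseteq S\cap(R+\mathfrak n)=S_0$, and consequently $eJ\subseteq R_i\cap\mathfrak n=\mathfrak n_i$. This proves (3).

Now $(S_0:J)\subseteq S$ and $(\mathfrak n_i:J)=y^{-i}(\mathfrak n_0:J)\subseteq\mathfrak n$. By (3), an element $z\in S$ lies in $(R_i:(R_i:J))$ if and only if

$$z(S_0:J)\subseteq S_0\quad\text{and}\quad z(\mathfrak n_0:J)\subseteq\mathfrak n_0 .$$

These conditions do not involve $i$. This proves Claim 2, and Theorem B. ∎

**Proof of Corollary 1.** If the residue field is finite, each $B_S$ is a finite ring. Apply Theorem B(2). ∎

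**Proof of Corollary 2.** For an infinite residue field, $|\mathrm{Star}(D')|\le|\mathrm{Star}(D)|$ by [HMP3, Corollary 1.18]. Suppose the residue field is finite. The ring $D$ is one-dimensional and not Gorenstein, so $\overline D$ is finite over $D$ by Theorem B(2).

Let $D'\ne K$ be an overring. Then $T'=D'\overline D$ is finite over $D'$, and it is Dedekind because it is an overring of $\overline D$. By Krull–Akizuki, $T'/(D':T')$ has finite length over $D$, so it is a finite ring. Apply Theorem A to $D'\subseteq T'$. ∎

## 4. Proof of Theorem C

The group $G=B^\times/k^\times$ acts on the subspaces of $B$ by multiplication. Put

$$g=|G|,\qquad\Gamma_d=\binom nd_q,\qquad\Gamma=\Gamma_{\lfloor n/2\rfloor},\qquad N=\Gamma/g .$$

We must show that both logarithms are $(1+o(1))N$. The statement for fixed $n$ then follows from $(q-1)^n\le|B^\times|\le q^n$ and $\Gamma\sim q^{\lfloor n^2/4\rfloor}$.

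By passing to subsequences, it suffices to treat sequences of pairs $(k,B)$ of two kinds:

- **(R1)** $n\ge5$ is fixed and $q\to\infty$;
- **(R2)** $n\to\infty$, with $q$ arbitrary.

All $o(\cdot)$ terms refer to such a sequence. Colons are taken in $B$. We use the standard bounds $q^{d(n-d)}\le\Gamma_d\le4q^{d(n-d)}$.

The algebra $B$ is a product of algebras $L[X]/(X^e)$ with $L/k$ finite. Hence $B\otimes_k\bar k$ is also a principal ideal algebra. In either algebra, an ideal is determined by the dimensions of its components in the local factors. So there are at most $\binom ns$ ideals of dimension $s$.

### 4.1. The lower bound

As in [S2], we look for many subspaces that can be declared closed independently of each other. We find them using slope stability, an idea from geometric invariant theory (compare [Ki]).

Let $d=\lfloor n/2\rfloor$. Call a $d$-dimensional subspace $V$ *stable* if

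$$\dim(V\cap\mathfrak a)<\tfrac dn\dim\mathfrak a\quad\text{for all ideals }0\ne\mathfrak a\ne B .$$

A stable subspace lies in no proper ideal, so it belongs to $\mathcal F_0(k,B)$. Stability is $G$-invariant.

**Lemma 4.** *There are $(1-o(1))\Gamma$ stable subspaces.*

*Proof.* Let $\mathfrak a$ have dimension $s$, where $0<s<n$, and put $t=\lceil ds/n\rceil$. A uniformly random $d$-subspace $V$ contains a given $t$-subspace with probability at most $q^{-t(n-d)}$. Hence

$$\Pr[\dim(V\cap\mathfrak a)\ge t]\le4q^{-t(n-d-s+t)}\le4q^{-s(n-s)/5}.$$

Here we used $t\ge ds/n$, $\ n-d-s+t\ge(n-d)(n-s)/n$, and $d(n-d)\ge n^2/5$. So $V$ fails to be stable with probability at most

$$4\sum_{s=1}^{n-1}\binom nsq^{-s(n-s)/5}\le8\sum_{s\ge1}\big(nq^{-n/10}\big)^s=o(1).\qquad∎$$

Let $V,W$ be stable, and suppose $bV\subseteq W$ with $b\ne0$. If $b$ were a nonunit, then with $s=\dim bB$ we would have

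$$\dim bV=d-\dim(V\cap\mathrm{Ann}\,b)>d-\tfrac dn(n-s)=\tfrac{ds}n>\dim(W\cap bB),$$

which is impossible. So $b$ is a unit and $bV=W$.

Also, $bV\subseteq k$ forces $b=0$. Otherwise $bV=k$, because $VB=B$. Then $b$ is a unit and $d=1$, which is false.

For any union $\Sigma$ of stable orbits, define on $\mathcal F_0(k,B)$

$$V^{c}=\bigcap\{(L:b):L\in\Sigma\cup\{k\},\ b\in B,\ bV\subseteq L\}.$$

This is a closure operation. It satisfies (M), because $aV\subseteq W$ and $bW\subseteq L$ imply $baV^c\subseteq L$. It fixes $k$ and the members of $\Sigma$, and it sends every other stable subspace to $B$. Distinct sets $\Sigma$ therefore give distinct operations. Each orbit has at most $g$ elements, so

$$\log_2|\mathrm{Star}(k,B)|\ge(1-o(1))N.\tag{4}$$

### 4.2. Most orbits are free

For $f\in\mathrm{End}_k(B)$, let $j(f)=\min_{\lambda\in\bar k}\operatorname{rank}(f-\lambda)$. Thus $j(f)=0$ exactly when $f$ is scalar. We regard elements of $B$ as multiplication operators.

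**Lemma 5.**

1. *At most $\binom njq^{j+1}$ elements $b\in B$ have $j(b)=j$.*
2. *If $j(f)=j\ge1$, the number of $f$-invariant subspaces is at most*
$$12^{j+1}\min\big\{q^{(n^2-nj)/4},\ q^{\lfloor n^2/4\rfloor-j-1}\big\}.$$

*Proof.* (1) Such a $b$ lies in $\bar k+\mathfrak a$ for some $j$-dimensional ideal $\mathfrak a$ of $B\otimes\bar k$. This space meets $B$ in a $k$-subspace of dimension at most $j+1$.

(2) We use Birkhoff's formula ([Bu]; see [Mac, Ch. II] for general discrete valuation rings). Consider a finite module over a discrete valuation ring with residue field of size $r$, whose type has conjugate partition $(a_i)$. The number of submodules whose type has conjugate partition $(b_i)$, where $b_i\le a_i$, is

$$\prod_i r^{b_{i+1}(a_i-b_i)}\binom{a_i-b_{i+1}}{b_i-b_{i+1}}_r .$$

The $i$-th factor is at most $4r^{b_i(a_i-b_i)}$, and $\sum_{b=0}^ar^{b(a-b)}\le3r^{\lfloor a^2/4\rfloor}$. So the total number of submodules is at most $\prod_{a_i>0}12\,r^{\lfloor a_i^2/4\rfloor}$.

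Let $w_1\ge\dots\ge w_s$ list the nonzero numbers

$$\dim\ker(f-\lambda)^i-\dim\ker(f-\lambda)^{i-1}\qquad(\lambda\in\bar k,\ i\ge1).$$

Then $\sum w_i=n$, $w_1=n-j$, and $2\le s\le j+1$. Apply the preceding bound to the primary components of the $k[X]$-module defined by $f$. For an irreducible polynomial of degree $e$ we have $r=q^e$, and each $a_i$ contributes $e$ entries to the list. So there are at most $12^{j+1}q^{\sum\lfloor w_i^2/4\rfloor}$ invariant subspaces.

Put $\kappa=n^2-\sum w_i^2$. Since $\sum w_i^2\le w_1^2+jw_2$, we have

$$\kappa\ge j(n+w_1-w_2)\ge nj.$$

This gives the first bound. For the second it suffices to show $\kappa\ge4(j+1)$.

- If $j=1$, then $\kappa=2n-2\ge8$.
- If $j\ge2$ and $n+w_1-w_2\ge6$, then $\kappa\ge6j\ge4(j+1)$.
- Otherwise $n=5$ and $w$ is $(2,2,1)$ or $(1,1,1,1,1)$. In both cases $\kappa=4(j+1)$. ∎

Call a subspace $V$ *free* if $(V:V)=k$. Its orbit then has exactly $g$ elements. A free subspace satisfies $VB=B$, because every proper ideal of $B$ is annihilated by a nonscalar element.

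**Lemma 6.** *The non-free subspaces form $o(N)$ orbits.*

*Proof.* Let $P$ be the number of pairs $(V,b)$ with $b\in B\setminus k$ and $bV\subseteq V$. If $V$ is not free, its stabilizer in $B^\times$ has at most $|(V:V)|\le2|(V:V)\setminus k|$ elements. So the number of non-free orbits is at most

$$\frac{2P}{|B^\times|}\le\frac{4P}{qg}.$$

It suffices to show $P=o(q\Gamma)$. In (R1), Lemma 5 with its second bound gives $P=O(q^{\lfloor n^2/4\rfloor})=O(\Gamma)$. In (R2), the first bound gives

$$P\le12q^{1+n^2/4}\sum_{j\ge1}\big(12nq^{1-n/4}\big)^j=q\Gamma\cdot O\big(nq^{(5-n)/4}\big)=o(q\Gamma).\qquad∎$$

### 4.3. Hyperplanes spread over many orbits

Fix $\eta\in(0,1)$. The dimensions $d$ with $\Gamma_d\ge\eta\Gamma$ form an interval $[d_0,d_1]$. We have

$$\Gamma_d/\Gamma\le4q^{-\lfloor(d-n/2)^2\rfloor}.$$

So $|d-n/2|$ is bounded on this interval in terms of $\eta$ alone. Using $\min(\eta,x)\le\sqrt{\eta x}$, we also get

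$$\sum_{d\notin[d_0,d_1]}\Gamma_d=O(\sqrt\eta)\,\Gamma,\tag{5}$$

with an absolute implied constant. In both regimes, eventually $d_0\ge2$.

**Lemma 7.** *There are a $G$-invariant family of free subspaces, called good, and a positive $\varepsilon=o(1)$ with the following properties.*

1. *The subspaces that are not good form $o(N)$ orbits.*
2. *Let $d_0\le d<d_1$, and let $V,W$ be good, of dimensions $d$ and $d+1$. At most a fraction $\varepsilon$ of the hyperplanes of $W$ lie in the orbit of $V$.*

*Proof.* The space $W$ has $(q^{d+1}-1)/(q-1)$ hyperplanes. At most $(|(W:V)|-1)/(q-1)$ of them lie in the orbit of $V$.

In (R1), call every free subspace good, so that (1) is Lemma 6. The algebra $B$ has at most $n$ maximal ideals, and none contains $V$. So for $q>n$ the space $V$ contains a unit. Replacing $V$ within its orbit, we may assume $1\in V$. Then $(W:V)\subseteq W$. Equality would give $V\subseteq(W:W)=k$, contrary to $d\ge2$. Hence $\dim(W:V)\le d$, and $\varepsilon=1/q$ works.

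In (R2), call a subspace $W$ *exceptional* if $bH\subseteq W$ for some hyperplane $H$ of $W$ and some $b\in B$ with $j(b)\ge20$. This property is $G$-invariant.

Given such $W$, $H$ and $b$, choose $w\in W\setminus H$, and an operator $f$ of rank at most one with $f(H)=0$ and $f(w)=bw$. Then $W$ is invariant under $b-f$, and $j(b-f)\ge19$. There are at most $q^{3n}$ pairs $(b,f)$. By Lemma 5, once $q^{n/4}\ge12$, the number of exceptional subspaces is at most

$$q^{3n}\cdot12^{20}q^{(n^2-19n)/4}=o(\Gamma).$$

Call the free, non-exceptional subspaces good. Free orbits have size $g$, so (1) follows from this estimate and Lemma 6.

For (2), we may assume that $V$ is a hyperplane of $W$. Every $b\in(W:V)$ then has $j(b)<20$. By Lemma 5(1), $|(W:V)|\le20(nq)^{20}$. This is $o(q^{d_0})$, because $d_0=n/2-O(1)$. ∎

### 4.4. The upper bound

We adapt the fingerprint method of Kleitman and Winston [KW]. An operation $c\in\mathrm{Mult}_0(k,B)$ is determined by its closed subspaces. By (M), these form a union of orbits.

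For $d\in[d_0,d_1]$, let $X_d$ be the set of good orbits of dimension $d$. Since $\Gamma_d\geq\eta\Gamma$, Lemma 7(1) gives

$$|X_d|=(1-o(1))\Gamma_d/g,\qquad(\eta-o(1))N\le|X_d|\le N .$$

By (5) and Lemma 7(1), the orbits outside $\bigcup X_d$ number at most

$$\big(O(\sqrt\eta)+o(1)\big)N.\tag{6}$$

Let $d_0\le d<d_1$. For $x\in X_{d+1}$ and $y\in X_d$, let $p(x,y)$ be the fraction of hyperplanes of a member of $x$ that lie in $y$. Thus $p(x,y)\le\varepsilon$. Call $x$ and $y$ *adjacent* if $p(x,y)>0$, and put $p(x,Z)=\sum_{y\in Z}p(x,y)\le1$.

A uniformly random hyperplane of a uniformly random $(d+1)$-subspace is a uniformly random $d$-subspace. Hence, uniformly in $Z\subseteq X_d$,

$$\frac1{|X_{d+1}|}\sum_{x\in X_{d+1}}p(x,Z)=\frac{|Z|}{|X_d|}+o(1).\tag{7}$$

For $F\subseteq X_{d+1}$, define

$$Z(F)=\{y\in X_d: y\text{ is adjacent to at most one element of }F\},$$

$$C(F)=F\cup\{x\in X_{d+1}:p(x,Z(F))<\sqrt\varepsilon\}.$$

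**Choosing fingerprints.** Fix $c$, and let $Y_d\subseteq X_d$ be its set of closed orbits. Start with $F=\emptyset$. As long as $Y_{d+1}\not\subseteq C(F)$, add an element of $Y_{d+1}\setminus C(F)$ to $F$.

Each added element is adjacent to at least $\varepsilon^{-1/2}$ elements of the current $Z(F)$. Each $y\in X_d$ is counted in at most two steps. So the process ends with a set $F_{d+1}\subseteq Y_{d+1}$ satisfying

$$|F_{d+1}|\le2\sqrt\varepsilon\,N .$$

Put $C_{d+1}=C(F_{d+1})$ and $Z_d=Z(F_{d+1})$. Also put $C_{d_0}=X_{d_0}$ and $Z_{d_1}=X_{d_1}$.

If $y\in X_d\setminus Z_d$, each $V\in y$ lies in two distinct closed $(d+1)$-subspaces. It is their intersection, so it is closed. Therefore

$$X_d\setminus Z_d\subseteq Y_d\subseteq C_d\qquad(d_0\le d\le d_1).\tag{8}$$

**Counting.** Write $z_d=|Z_d|/|X_d|$ and $\gamma_d=|C_d|/|X_d|$. Applying (7) to $Z_d$ gives

$$z_d\le1-\gamma_{d+1}+\frac{|F_{d+1}|}{|X_{d+1}|}+\sqrt\varepsilon+o(1)=1-\gamma_{d+1}+o(1)\qquad(d<d_1),$$

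uniformly in $c$. Once the sets $F_d$ are given, (8) leaves exactly $(\gamma_d+z_d-1)|X_d|\geq0$ orbits of $X_d$ undecided. Since $\gamma_{d_0}=z_{d_1}=1$, the total number of undecided orbits in $\bigcup X_d$ is at most

$$N\sum_{d=d_0}^{d_1}(\gamma_d+z_d-1)=N\Big(1+\sum_{d=d_0}^{d_1-1}(z_d+\gamma_{d+1}-1)\Big)\le(1+o(1))N .$$

For $0<\delta<1$, a set of size at most $N$ has at most $(e/\delta)^{\delta N}$ subsets of size at most $\delta N$. The number of dimensions in $[d_0,d_1]$ is bounded. Taking $\delta=2\sqrt\varepsilon$, we find $2^{o(N)}$ possibilities for the tuple $(F_d)$.

Allowing arbitrary choices on the orbits counted in (6), we conclude that

$$\log_2|\mathrm{Mult}_0(k,B)|\le\big(1+O(\sqrt\eta)+o(1)\big)N .$$

Since $\eta$ is arbitrary and $\mathrm{Star}(k,B)\subseteq\mathrm{Mult}_0(k,B)$, this and (4) prove Theorem C. ∎

## References

- [Ba] H. Bass, *On the ubiquity of Gorenstein rings*, Math. Z. 82 (1963).
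- [Bu] L. M. Butler, *Subgroup lattices and symmetric functions*, Mem. Amer. Math. Soc. 112 (1994), no. 539.
- [HMP1] E. Houston, A. Mimouni, M. H. Park, *Integral domains which admit at most two star operations*, Comm. Algebra 39 (2011).
- [HMP2] E. Houston, A. Mimouni, M. H. Park, *Noetherian domains which admit only finitely many star operations*, J. Algebra 366 (2012).
- [HMP3] E. Houston, A. Mimouni, M. H. Park, *Star operations on overrings of Noetherian domains*, J. Pure Appl. Algebra 220 (2016).
- [HP] E. Houston, M. H. Park, *A characterization of local Noetherian domains which admit only finitely many star operations: the infinite residue field case*, J. Algebra 407 (2014).
- [Ki] A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
- [KW] D. J. Kleitman, K. J. Winston, *On the number of graphs without 4-cycles*, Discrete Math. 41 (1982).
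- [Mac] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford, 1995.
- [Mat] E. Matlis, *1-dimensional Cohen–Macaulay rings*, Lecture Notes in Math. 327, Springer, 1973.
- [Mi] A. Mimouni, *Finitely star regular domains*, arXiv:2109.00219.
- [S1] D. Spirito, *Multiplicative closure operations on ring extensions*, arXiv:1910.13869.
- [S2] D. Spirito, *Asymptotic for the number of star operations on one-dimensional Noetherian domains*, arXiv:2009.11623.
- [S3] D. Spirito, *Vector subspaces of finite fields and star operations on pseudo-valuation domains*, Finite Fields Appl. 56 (2019), 17–30.
- [S4] D. Spirito, *Star operations on Kunz domains*, Int. Electron. J. Algebra 25 (2019), 171–185.
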